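\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathsf{Vec}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\O}{\mathcal{O}}
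\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\red}{/\!\!/}

\begin{document}
\title[Finiteness of braid group images]
{A direct proof of property (F) for weakly group-theoretical braided fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Green and Nikshych that braid groups act through finite
quotients on tensor powers of objects of a weakly group-theoretical braided fusion category.
\end{abstract}

\maketitle

\section{Introduction}

The braiding of a braided fusion category $\B$ makes the braid group $B_n$ act on the $n$th tensor
power of each object. One says that $\B$ has \emph{property (F)} when all these actions factor through
finite groups. Naidu and Rowell \cite{NR} conjectured that this happens exactly when the
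Frobenius-Perron dimension of $\B$ is an integer.

For modular categories, the necessity of this condition was recently established in \cite{ABCPT, LR2}.
Its sufficiency is, to our knowledge, open. Property (F) was obtained for group-theoretical categories
in \cite{ERW}, for $SO(N)_2$ in \cite{RW}, and for all weakly group-theoretical categories by Green and
Nikshych \cite[Theorem 7.2]{GN}. Using Natale's description of cores \cite{Na} and central charges,
they write the center of $\B$ as the equivariantization of a braided $G$-crossed category $\C$ with
pointed trivial component $\C_e$. They then pass to a group-theoretical category by a fiber product and
apply \cite{ERW}. The scalars lost in this passage are controlled by a cohomological argument when $\B$
is integral, and by a second fiber product and Vafa's theorem in general. Li and Ruan \cite{LR1} extended
the result to mapping class groups. They too rely on \cite{Na} and reduce to the group-theoretical case
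by fiber products.

In this paper we prove the theorem of Green and Nikshych (Theorem~\ref{main}) by working in $\C$ itself.
The idea is that the endomorphisms of a tensor product of simple objects of $\C$ are spanned by finitely
many \emph{ladders}, in which neighboring factors exchange invertible objects of $\C_e$. Braids permute
the ladders up to scalars. This forces a subgroup of finite index to act by scalars, and a determinant
shows that these are roots of unity. The argument uses no fiber products, group cohomology, or central
charges, and it does not distinguish between integral and non-integral categories. It depends on neither
\cite{ERW} nor \cite{Na}. The results we quote are general facts about fusion categories, stated in
Sections~\ref{sect wgt} and~\ref{sect crossed}.

The material is arranged in the following way.

Section~\ref{sect wgt} fixes terminology.

In Section~\ref{sect crossed} we obtain the category $\C$ directly from the definition of a weakly
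group-theoretical category (Proposition~\ref{core}). This statement, and the idea of starting from it, are
due to \cite{GN}. As in \cite{Na}, the proof exploits the fact that a core has no non-trivial Tannakian
subcategory stable under all braided autoequivalences.

Section~\ref{sect braid} describes the action of braids on induced objects, following \cite{GN}.

In Section~\ref{sect det} we compute the determinants of braids by averaging (Proposition~\ref{det zero}).
Determinants weighted by Frobenius-Perron dimensions come from Etingof \cite{E}, and their use for the
present problem comes from \cite{GN}. We write them in the path bases familiar from face models, where
associators do not appear.

Ladders are introduced in Section~\ref{sect ladders}, and the theorem is proved in
Section~\ref{sect finite}. Deducing finiteness from a spanning set permuted by conjugation is the
classical method for Gaussian representations, see \cite{GJ} and \cite[Proposition 3.6]{GR}. Its physical
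counterpart is the action of braids of defects on Abelian Wilson lines \cite{BJQ}.

Section~\ref{sect example} illustrates the argument with Tambara-Yamagami categories.


\section{Weakly group-theoretical fusion categories and centralizers}
\label{sect wgt}

The ground field $k$ is algebraically closed of characteristic zero, and our terminology is that of
\cite{EGNO}. We write $XY$ for the tensor product of objects $X,Y$ and $d(X)$ for the Frobenius-Perron
dimension of $X$. For a fusion category $\C$ we fix a set $\O(\C)$ of representatives of its simple
objects, containing $\one$. The invertible objects generate a fusion subcategory $\C_\pt$, and the objects
$XX^*$, $X\in\O(\C)$, generate a fusion subcategory $\C_\ad$. The category $\C$ is \emph{pointed} if
$\C_\pt=\C$ or, equivalently, if $\C_\ad=\Vect$. If $\C=\bigoplus_{g\in G}\C_g$ is faithfully graded by a
finite group $G$, it is called a \emph{$G$-extension} of $\C_e$.

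\begin{definition}[\cite{ENO}]
Iterated extensions of $\Vect$ are called \emph{nilpotent} fusion categories. The fusion categories Morita
equivalent to them are called \emph{weakly group-theoretical}.
\end{definition}

Let $\D$ be a braided fusion category. Two objects of $\D$ \emph{centralize} each other if their double
braiding is the identity. The centralizer of a fusion subcategory $\K$ is denoted by $\K'$. One calls $\D$
\emph{non-degenerate} if $\D'=\Vect$, and in this case $\K''=\K$ for all $\K$ \cite[Section 3]{DGNO}.
The center $\Z(\A)$ of a fusion category $\A$ is non-degenerate and, up to braided equivalence, depends
only on the Morita class of $\A$ \cite[Chapter 8]{EGNO}.

A fusion subcategory of $\D$ is \emph{Tannakian} if it is braided equivalent to $\Rep(G)$ for a finite
group $G$. Its fusion subcategories are then Tannakian too. Every symmetric fusion category has a largest
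Tannakian subcategory \cite[Section 2.12]{DGNO}, so Tannakian subcategories that centralize one another
generate a Tannakian subcategory.

The next observation is standard, cf.\ \cite[Section 3]{DGNO}.

\begin{lemma}
\label{commute}
If $\K,\M\subset\D$ are fusion subcategories with $\K_\ad\cap\M_\ad=\Vect$, then $\M$ centralizes
$\K_\ad$. In particular, $\D_\pt$ centralizes $\D_\ad$.
\end{lemma}
\begin{proof}
Let $X\in\O(\K)$ and $Y\in\O(\M)$. The space $\End(XY)\cong\Hom(X^*X,\,YY^*)$ is one-dimensional, so $XY$
is simple. Likewise, $X^*Y$ is simple. Hence the double braidings of $Y$ with $X$ and with $X^*$ are
scalars. By the hexagon axioms, so is the double braiding of $Y$ with $XX^*$. The last scalar is $1$,
because $XX^*$ contains $\one$.
\end{proof}


\section{Braided $G$-crossed fusion categories and cores}
\label{sect crossed}

Let $G$ be a finite group. A \emph{braided $G$-crossed fusion category} \cite{T} is a fusion category
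$\C$ with a grading $\C=\bigoplus_{g\in G}\C_g$, an action of $G$ by tensor autoequivalences such that
$g(\C_h)=\C_{ghg^{-1}}$, and natural isomorphisms
\[
c_{X,Y}: XY\to g(Y)X,\qquad X\in\C_g,\ Y\in\C,
\]
compatible with the action and with the tensor product. To lighten the notation we take the tensor product
and the action to be strict, as we may by \cite{Ga}. Compatibility with the tensor product then reads
\begin{align}
\label{hex1} c_{X,YV}&=(\id_{g(Y)}\ot c_{X,V})(c_{X,Y}\ot\id_V), && X\in\C_g,\ Y,V\in\C,\\
\label{hex2} c_{XY,V}&=(c_{X,h(V)}\ot\id_Y)(\id_X\ot c_{Y,V}), && X\in\C_g,\ Y\in\C_h,\ V\in\C.
\end{align}
The \emph{equivariantization} $\C^G$ consists of objects $Y\in\C$ with isomorphisms $u_g:g(Y)\to Y$ such
that $u_{gh}=u_g\circ g(u_h)$. It is a braided fusion category. Its braiding $XY\to YX$ restricts to
$(u_g\ot\id)\,c_{X_g,Y}$ on $X_gY$, where $X_g$ is the component of $X$ of degree $g$.

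Let $\E=\Rep(G)$ be a Tannakian subcategory of a non-degenerate braided fusion category $\D$. For a fusion
subcategory $\K\supset\E$, let $\K_G$ be the category of modules in $\K$ over the algebra $\Fun(G)\in\E$ of
functions on $G$. We call $\D\red\E:=(\E')_G$ a \emph{reduction} of $\D$. We need four general facts.
\begin{enumerate}
\item[(A)] $\D_G$ is a braided $G$-crossed fusion category, its trivial component is the non-degenerate
braided category $\D\red\E$, and $\D\cong(\D_G)^G$ as braided categories \cite[Section 4.4]{DGNO}.
\item[(B)] The map $\T\mapsto\T_G$ is a bijection from the Tannakian subcategories of $\D$ containing $\E$
to the $G$-stable Tannakian subcategories of $\D\red\E$, and $(\D\red\E)\red\T_G\cong\D\red\T$
\cite[Sections 4 and 5]{DGNO}.
\item[(C)] The reductions of $\D$ by its maximal Tannakian subcategories are all equivalent
\cite[Theorem 5.9]{DGNO}. Any one of them is called the \emph{core} of $\D$.
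\item[(D)] If $\A$ is an $H$-extension of $\A_e$, then $\Z(\A)$ has a Tannakian subcategory $\Rep(H)$ with
$\Z(\A)\red\Rep(H)\cong\Z(\A_e)$ \cite[Proposition 2.9]{ENO}, \cite{GNN}.
\end{enumerate}

\begin{lemma}
\label{stable}
Suppose that $\D$ is non-degenerate and not pointed, but has a pointed reduction. Then $\D$ contains a
non-trivial Tannakian subcategory stable under all braided autoequivalences.
\end{lemma}
\begin{proof}
Let $\D\red\E$ be pointed, where $\E=\Rep(G)$. We first show that $\E\cap\D_\ad\neq\Vect$. Otherwise, for
each simple $X\in\E'$ the endomorphism space of the free module $X\ot\Fun(G)$, namely
$\Hom_\D(X^*X,\,\Fun(G))$, is one-dimensional. So this module is a simple, hence invertible, object of
$\D\red\E$. The free module functor is a tensor functor and so preserves $d$. Thus $d(X)=1$, which means
that $\E'\subset\D_\pt$. Lemma~\ref{commute} now gives $\D_\ad\subset(\D_\pt)'\subset\E''=\E$. Hence
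$\D_\ad=\E\cap\D_\ad=\Vect$, although $\D$ is not pointed.

Consequently, the list $\E_1,\dots,\E_r$ of minimal non-trivial Tannakian subcategories of $\D_\ad$ is not
empty. Let $i\neq j$, so that $\E_i\cap\E_j=\Vect$. By minimality, either $\E_i$ is pointed or
$\E_i=(\E_i)_\ad$. In both cases $\E_i$ centralizes $\E_j\subset\D_\ad$ by Lemma~\ref{commute}. So the
$\E_i$ generate a Tannakian subcategory. It is stable, since braided autoequivalences permute the $\E_i$.
\end{proof}

\begin{proposition}
\label{core}
If $\A$ is a weakly group-theoretical fusion category, then the core of $\Z(\A)$ is pointed. Hence
$\Z(\A)\cong\C^G$ for a braided $G$-crossed fusion category $\C$ with $\C_e$ pointed.
\end{proposition}
\begin{proof}
We may assume that $\A$ is nilpotent and use induction on the number of extensions, the case $\A=\Vect$
being clear. By (D) and the inductive hypothesis, some reduction $\D=\Z(\A)\red\Rep(H)$ has a pointed core.
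Let $\T\supset\Rep(H)$ be a maximal Tannakian subcategory of $\Z(\A)$, and let
$\K=\Z(\A)\red\T\cong\D\red\T_H$. Choose a maximal Tannakian subcategory $\E\supset\T_H$ of $\D$.
Then $\D\red\E$ is pointed by (C), and it is a reduction of $\K$ by (B).

If $\K$ were not pointed, Lemma~\ref{stable} and (B) would give a Tannakian subcategory of $\Z(\A)$ strictly
containing $\T$. So $\K$ is pointed. The second assertion follows from (A).
\end{proof}


\section{Braid group actions on induced objects}
\label{sect braid}

For an object $X$ of a braided fusion category $\B$, let $\rho_X:B_n\to\Aut_\B(X^{\ot n})$ be the
homomorphism sending the standard generator $\sigma_i$ to the braiding of the factors $i$ and $i+1$.
Property (F) means that $\rho_X(B_n)$ is finite for all $X\in\B$ and $n\geq1$.

Let $\C$ be a braided $G$-crossed fusion category. Fix $n\geq 1$ and a non-zero object $X\in\C^G$.
Decompose $X$ in $\C$ into simple objects, $X=V_1\oplus\dots\oplus V_r$. Let $G$ act on
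$S=G\times\{1,\dots,r\}$ by left multiplication, and put $X_{(h,j)}=h(V_j)$. Then each $X_s$, $s\in S$, is
simple and $g(X_s)=X_{gs}$. The induced object
\[
Z=\bigoplus_{h\in G}h(X)=\bigoplus_{s\in S}X_s
\]
is equivariant, with $G$ permuting the summands. The maps $u_h^{-1}:X\to h(X)$ embed $X$ into $Z$ in $\C^G$.
By naturality of the braiding, $\rho_X(B_n)$ is a quotient of $\rho_Z(B_n)$.

In $\C$, the object $Z^{\ot n}$ is the direct sum of the objects $X_\bs=X_{s_1}\cdots X_{s_n}$, where
$\bs=(s_1,\dots,s_n)\in S^n$. The braiding of $Z$ with itself is the direct sum of the isomorphisms
\begin{equation}
\label{blocks}
c_{X_s,X_t}:X_sX_t\to X_{gt}X_s,\qquad s,t\in S,\quad g=\deg X_s.
\end{equation}
So braids permute the summands of $Z^{\ot n}$. That is, $B_n$ acts on $S^n$, and $\rho_Z(\beta)$ is a direct
sum of isomorphisms
\[
\beta_\bs:X_\bs\to X_{\beta\bs},\qquad \bs\in S^n.
\]
We keep this notation through Section~\ref{sect finite}.


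\section{Determinants of braids}
\label{sect det}

Since the group $\mathbb{R}$ is divisible, an element $\lambda\in k^\times$ is a root of unity if and only if
$v(\lambda)=0$ for every homomorphism $v:k^\times\to\mathbb{R}$. Fix one such $v$. Below, $U,V,W$ run
through $\O(\C)$, and $D=\sum_V d(V)^2$.

A \emph{frame} on a non-zero object $P\in\C$ is a choice of a basis in each space $\Hom(W,\,PV)$.
Frames on $P$ and $Q$ give a frame on $P\oplus Q$. They also give a frame on $PQ$, by means of the
isomorphism
\begin{equation}
\label{paths}
\bigoplus_U\,\Hom(W,\,PU)\ot_k\Hom(U,\,QV)\xrightarrow{\sim}\Hom(W,\,PQV),\qquad
p\ot q\mapsto(\id_P\ot q)\,p.
\end{equation}
This product of frames is associative and distributes over direct sums.

An isomorphism $f:P\to P'$ of framed objects induces linear isomorphisms
$f_{V,W}:\Hom(W,\,PV)\to\Hom(W,\,P'V)$. Their determinants are defined up to sign (and equal $1$ for zero
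spaces). As $v(-1)=0$, we can set
\[
\delta(f)=\frac{1}{D\,d(P)}\sum_{V,W}d(V)\,d(W)\,v(\det f_{V,W}).
\]

\begin{lemma}
\label{delta}
Let $f:P\to P'$, $f':P'\to P''$, and $h:Q\to Q'$ be isomorphisms of framed objects, and let
$\lambda\in k^\times$. Then
\begin{enumerate}
\item[(i)] $\delta(f'f)=\delta(f')+\delta(f)$ and $\delta(\lambda\,\id_P)=v(\lambda)$,
\item[(ii)] $d(P\oplus Q)\,\delta(f\oplus h)=d(P)\,\delta(f)+d(Q)\,\delta(h)$,
\item[(iii)] $\delta(f\ot\id_Q)=\delta(\id_Q\ot f)=\delta(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $[P:W]$ for the multiplicity of $W$ in $P$. Parts (i) and (ii) follow from the definition and the
equality $\sum_W d(W)[PV:W]=d(P)d(V)$. By \eqref{paths},
\[
\det(f\ot\id_Q)_{V,W}=\pm\prod_U(\det f_{U,W})^{[QV:U]},\qquad
\det(\id_Q\ot f)_{V,W}=\pm\prod_U(\det f_{V,U})^{[QU:W]}.
\]
This gives (iii), since $\sum_V d(V)[QV:U]=d(Q)d(U)=\sum_W d(W)[QU:W]$.
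\end{proof}

Choose a frame on each $X_s$, and give each $X_\bs$ the product frame.

\begin{proposition}
\label{det zero}
If $\beta\in B_n$ fixes $\bs\in S^n$, then $\delta(\beta_\bs)=0$.
\end{proposition}
\begin{proof}
For $t\in S$ and a framed object $Y\in\C_g$, let $\varphi(Y,t)$ be the value of $\delta$ on
$c_{Y,X_t}:YX_t\to X_{gt}Y$. By naturality of $c$ and Lemma~\ref{delta}(i),(iii), this number depends only
on $t$ and the isomorphism class of $Y$, and not on the frame of $Y$. By Lemma~\ref{delta}(ii),
$d(Y)\varphi(Y,t)$ is additive in $Y$. By \eqref{hex2},
\begin{equation}
\label{cocycle}
\varphi(VY,t)=\varphi(V,gt)+\varphi(Y,t).
\end{equation}
Put $\psi(t)=D^{-1}\sum_V d(V)^2\varphi(V,t)$, and average \eqref{cocycle} over $V$ with the weights
$d(V)^2/D$. By additivity, the left-hand side becomes
\[
\frac{1}{D\,d(Y)}\sum_{V,W}d(V)\,[VY:W]\,d(W)\,\varphi(W,t)=\frac1D\sum_W d(W)^2\varphi(W,t)=\psi(t).
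\]
Therefore $\varphi(Y,t)=\psi(t)-\psi(gt)$. Let $\psi(\bs)=\psi(s_1)+\dots+\psi(s_n)$. By \eqref{blocks} and
Lemma~\ref{delta}(iii), the formula
\[
\delta(\beta_\bs)=\psi(\bs)-\psi(\beta\bs),\qquad \bs\in S^n,
\]
holds for $\beta=\sigma_i$. By Lemma~\ref{delta}(i) it holds for all $\beta\in B_n$.
\end{proof}


\section{Ladders}
\label{sect ladders}

In this section $\C_e$ is pointed. We will use the fact that tensoring with an invertible object is an
autoequivalence of $\C$, and so takes simple objects to simple ones.

\begin{definition}
Let $Y_1,\dots,Y_n\in\C$ be simple and let $b\in\C_e$ be invertible. A \emph{ladder} is a composition
\[
Y_1Y_2\cdots Y_n\xrightarrow{f_1\ot\id}Y_1a_1Y_2\cdots Y_n\xrightarrow{\id\ot f_2\ot\id}\cdots
\xrightarrow{\id\ot f_n}Y_1Y_2\cdots Y_n\,b,
\]
where $a_0=\one,\,a_1,\dots,a_{n-1},\,a_n=b$ are invertible objects of $\C_e$ and
$f_i:a_{i-1}Y_i\to Y_ia_i$ are isomorphisms. We call $a_1,\dots,a_{n-1}$ its \emph{rungs}.
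\end{definition}

\begin{lemma}
\label{span}
The ladders span $\Hom(Y_1\cdots Y_n,\,Y_1\cdots Y_n\,b)$, and there are finitely many of them up to scalar
multiples.
\end{lemma}
\begin{proof}
Each $f_i$ is an isomorphism between simple objects. So a ladder is determined up to a scalar by the
isomorphism classes of its rungs, which proves the second claim.

The first claim is Schur's lemma when $n=1$. For $n>1$ put $P=Y_1\cdots Y_{n-1}$ and $Q=Y_nbY_n^*$. By
duality, any morphism $PY_n\to PY_nb$ can be written as $(\id_P\ot\varepsilon)(h\ot\id_{Y_n})$, where
$h:P\to PQ$ and $\varepsilon:QY_n\to Y_nb$ is the evaluation. The object $Q$ lies in $\C_e$, so it is a direct
sum of invertible objects $a$. Hence our morphism is a sum of terms $(\id_P\ot\varepsilon')(h'\ot\id_{Y_n})$
with $h':P\to Pa$ and $\varepsilon':aY_n\to Y_nb$. Here $\varepsilon'$ is zero or an isomorphism, and $h'$ is a
linear combination of ladders by induction.
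\end{proof}

Next we slide two consecutive steps of a ladder through a crossing.

\begin{lemma}
\label{slide}
Let $V\in\C_g$ and $Y\in\C$, let $a,p,q\in\C_e$ be invertible, and let $f_1:aV\to Vp$ and $f_2:pY\to Yq$ be
isomorphisms. Put $p'=g(qp^*)\,a$. There are isomorphisms $f_1':a\,g(Y)\to g(Y)\,p'$ and $f_2':p'V\to Vq$
such that
\[
(c_{V,Y}\ot\id_q)(\id_V\ot f_2)(f_1\ot\id_Y)=(\id_{g(Y)}\ot f_2')(f_1'\ot\id_V)(\id_a\ot c_{V,Y}).
\]
\end{lemma}
\begin{proof}
Let $x=qp^*$. We may replace $q$ by the isomorphic object $xp$. Since $p$ is invertible,
$f_2=(h\ot\id_p)\,c_{p,Y}$ for an isomorphism $h:Y\to Yx$. Naturality of $c$ with respect to $h$ and to $f_1$,
combined with \eqref{hex1} and \eqref{hex2} respectively, gives
\begin{align*}
(c_{V,Y}\ot\id_x)(\id_V\ot h)&=(\id_{g(Y)}\ot c_{V,x}^{-1})(g(h)\ot\id_V)\,c_{V,Y},\\
(c_{V,Y}\ot\id_p)(\id_V\ot c_{p,Y})(f_1\ot\id_Y)&=(\id_{g(Y)}\ot f_1)(c_{a,g(Y)}\ot\id_V)(\id_a\ot c_{V,Y}).
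\end{align*}
Applied in this order, these identities turn the left-hand side of the required equality into
\[
(\id_{g(Y)}\ot c_{V,x}^{-1}\ot\id_p)\,(g(h)\ot f_1)\,(c_{a,g(Y)}\ot\id_V)\,(\id_a\ot c_{V,Y}).
\]
So we can take $f_1'=(g(h)\ot\id_a)\,c_{a,g(Y)}$ and $f_2'=(c_{V,x}^{-1}\ot\id_p)(\id_{g(x)}\ot f_1)$.
\end{proof}

The group $B_n$ acts on the disjoint union of the spaces $\Hom(X_\bs,\,X_\bs b)$, where $\bs\in S^n$ and
$b\in\O(\C_e)$, by
\[
\beta\cdot h=(\beta_\bs\ot\id_b)\,h\,\beta_\bs^{-1}\in\Hom(X_{\beta\bs},\,X_{\beta\bs}\,b).
\]
Let $\Lambda$ be the set of lines spanned by ladders in these spaces. It is finite by Lemma~\ref{span}.

\begin{corollary}
\label{permute}
The group $B_n$ permutes $\Lambda$.
\end{corollary}
\begin{proof}
Let $L$ be a ladder with steps $f_1,\dots,f_n$. The steps other than $f_i$ and $f_{i+1}$ do not involve the
factors $X_{s_i},X_{s_{i+1}}$, so they commute with the crossing of these factors. By \eqref{blocks} and
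Lemma~\ref{slide}, $\sigma_i\cdot L$ is a ladder. Thus $\sigma_i$ maps the finite set $\Lambda$ injectively,
hence bijectively, to itself.
\end{proof}


\section{The finiteness theorem}
\label{sect finite}

\begin{proposition}
\label{crossed F}
If $\C$ is a braided $G$-crossed fusion category with $\C_e$ pointed, then $\C^G$ has property (F).
\end{proposition}
\begin{proof}
By Section~\ref{sect braid}, it suffices to show that $\rho_Z(B_n)$ is finite. Subgroups of finite index in
$B_n$ are finitely generated. So a character of such a subgroup has finite image as soon as its values are
roots of unity.

Let $K\subset B_n$ be the kernel of the action on the finite sets $S^n$ and $\Lambda$
(Corollary~\ref{permute}). Each ladder $L:X_\bs\to X_\bs b$ defines a character $\chi_L:K\to k^\times$ by
\[
(\beta_\bs\ot\id_b)\,L=\chi_L(\beta)\,L\,\beta_\bs.
\]
Choose a frame on $b$ and apply $\delta$ to both sides. Lemma~\ref{delta} gives $v(\chi_L(\beta))=0$ for every
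$v$, so $\chi_L$ has finite image. There are finitely many characters $\chi_L$, so their common kernel $N$ has
finite index in $B_n$. By Lemma~\ref{span},
\begin{equation}
\label{central}
(\beta_\bs\ot\id_b)\,h=h\,\beta_\bs\qquad\text{for all }\beta\in N,\ b\in\O(\C_e),\ h:X_\bs\to X_\bs b.
\end{equation}

We claim that $\beta_\bs$ is a scalar for $\beta\in N$. As $k$ is algebraically closed, there are a simple
object $W$, an embedding $j:W\to X_\bs$, and $\lambda\in k^\times$ with $\beta_\bs j=\lambda j$. Any simple
summand $W'$ of $X_\bs$ has the same degree as $W$. So $W^*W'$ contains some $b\in\O(\C_e)$, and $W'\cong Wb$.
Given a morphism $p:X_\bs\to Wb$, apply \eqref{central} to $h=(j\ot\id_b)\,p$. We get $\lambda h=h\beta_\bs$,
and hence $\lambda p=p\,\beta_\bs$. The last equality thus holds for every morphism $p$ from $X_\bs$ to a simple
object, so $\beta_\bs=\lambda\,\id$.

By Proposition~\ref{det zero}, $v(\lambda)=\delta(\beta_\bs)=0$ for every $v$. So $N$ acts on each of the
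finitely many summands $X_\bs$ of $Z^{\ot n}$ by a character with finite image. Therefore $\rho_Z(N)$ is finite,
and so is $\rho_Z(B_n)$.
\end{proof}

\begin{theorem}[Green and Nikshych]
\label{main}
Let $\B$ be a weakly group-theoretical braided fusion category. Then $\rho_X(B_n)$ is finite for every object
$X\in\B$ and every $n\geq1$.
\end{theorem}
\begin{proof}
The braiding identifies $\B$ with a braided fusion subcategory of $\Z(\B)$, and $\Z(\B)$ has property (F) by
Propositions~\ref{core} and~\ref{crossed F}.
\end{proof}


\section{Example: Ladders in Tambara-Yamagami categories}
\label{sect example}

Let $G=\{e,g\}$. Suppose that the simple objects of $\C_e$ form an Abelian group $A$, written additively, and
that $\C_g$ has a single simple object $m$. Then $am\cong m\cong ma$ for $a\in A$, and
$mm\cong\bigoplus_{a\in A}a$. Every $(a_1,\dots,a_{n-1})\in A^{n-1}$ is the sequence of rungs of a ladder in
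$\End_\C(m^{\ot n})$. This algebra has dimension $|A|^{n-1}$, so one ladder for each sequence gives a basis.

Let $t$ be the automorphism of $A$ induced by $g$, and identify $g(m)$ with $m$. By Lemma~\ref{slide},
$\sigma_i$ changes only the $i$th rung, according to the rule
\[
a_i\mapsto a_{i-1}-t\,a_i+t\,a_{i+1},\qquad\text{where } a_0=a_n=0.
\]
Thus braids permute these ladders, up to scalars, through the reduced Burau representation with coefficients
in $A$. When $A$ is cyclic of odd order and $t=-1$, we recover the action on monomials familiar from Gaussian
representations \cite{GJ, GR}.


\end{document}
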